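\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\numberwithin{equation}{thm}
\newcommand{\rank}{{\rm rank}}
\newcommand{\red}{{\rm red}}
\newcommand{\db}{\bar\partial}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\begin{document}
\title[Isotriviality and the $\partial\bar\partial$-lemma]{On the
isotriviality of families over curves and the $\partial\bar\partial$-lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Consider a complex projective manifold $X$ of dimension $n+1$, mapped by a
morphism $f$ onto a non-singular projective curve $Y$ of genus $g$, and suppose
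that the general fibre $F$ is connected. Throughout, $S\subset Y$ is a set of
$s$ points outside of which $f$ is smooth, and $\Delta=f^{-1}(S)_\red$. One
calls $f$ birationally isotrivial if it becomes birational to the constant
family with fibre $F$ over an algebraic closure of $\C(Y)$. This note gives a
short proof of the following theorem of E.~Viehweg and K.~Zuo \cite{V-Z}.

\begin{theorem}\label{main1}
Let $f$ be a family which is not birationally isotrivial. Suppose that
\begin{enumerate}
\item[a)] $F$ is of general type, or that
\item[b)] $F$ has a minimal model with semi-ample canonical divisor.
\end{enumerate}
Then the number of singular fibres of $f$ is at least three for $Y=\P^1$, and
at least one for $Y$ elliptic.
\end{theorem}

Special cases were found earlier by L.~Migliorini \cite{Mig}, by S.~Kov\'acs
\cite{Kov1}, \cite{Kov2}, and by K.~Oguiso and E.~Viehweg \cite{O-V}. The proof
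in \cite{V-Z} studies the variation of Hodge structures of a carefully chosen
cyclic covering of $X$. It needs the curvature of the Hodge metric and the
behaviour of this metric near the degenerate fibres. For $Y$ elliptic one may
use instead the theorem of M.~Popa and C.~Schnell \cite{P-S} on zeros of
one-forms, which rests on Hodge modules, as does its logarithmic version by
C.~Wei \cite{Wei}. The most elementary proof of the theorem of \cite{P-S} known
to us is due to M.~Villadsen \cite{Vil}. It relies on Simpson's correspondence
in rank one and on the structure of cohomology jump loci, and it does not treat
logarithmic forms, hence not the case $Y=\P^1$.

We replace these tools by the $\partial\db$-lemma and Stokes' theorem, applied
to smooth forms on one compact manifold. A suitable holomorphic one-form on the
base defines an exact Koszul complex on $X$. If $\omega_X(\Delta)$ were too
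positive along the base, this complex would give a non-zero holomorphic form
$\sigma$ of top degree on a cyclic covering, and $n+1$ integrations by parts
show that $\int\sigma\wedge\bar\sigma=0$. The branch divisor and the singular
fibres of the covering play no role. Riemann-Roch on the base then finishes the
proof, and neither multiplier ideals nor semistable reduction are needed.

The cyclic covering comes from \cite{V-Z}, and the map between Koszul complexes
from \cite{P-S}. The repeated use of the $\partial\db$-lemma goes back to
M.~Green and R.~Lazarsfeld \cite{G-L} (see also \cite{CDHP}, section 2).
Amplifying a degree by self-maps of the base is an idea found in \cite{V-Z} and
\cite{Kov3}. What seems to be new is the direct pairing in \ref{stokes}, together
with the choice of the form and of the complex in \ref{vanishing}, which lets
ordinary Hodge theory cover the logarithmic case.

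Exactly as in \cite{V-Z}, the assumptions a) and b) enter only through the
theorem of Kawamata and Koll\'ar that some $f_*\omega_{X/Y}^\nu$ has positive
degree, recalled in \ref{KK}. That theorem says nothing about singular fibres,
and it is not needed for the second result of \cite{V-Z}.

\begin{theorem}\label{main2}
Every surjective morphism to $\P^1$ from a complex projective manifold $X$ with
$\kappa(X)\geq0$ has three or more singular fibres.
\end{theorem}

The same argument gives the third result of \cite{V-Z}, with an absolute
constant. Let $\delta$ count the fibres of $f$ which fail to be reduced normal
crossing divisors.

\begin{theorem}\label{main3}
Suppose that $\omega_F$ is semi-ample and that $f$ is not birationally
isotrivial. Then for every $\nu\geq1$ with $f_*\omega^\nu_{X/Y}\neq0$
$$
\frac{\deg(f_*\omega^\nu_{X/Y})}{\rank(f_*\omega^\nu_{X/Y})}
\leq (n\cdot(2g-2+s)+\delta)\cdot\nu\cdot 2.
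$$
One such $\nu$ can be chosen in terms of the Hilbert polynomial of a
polarization of $F$ alone.
\end{theorem}

For semistable families better constants are known from Simpson's theory of
Higgs bundles (see \cite{MVZ}).

\section{Exact complexes and the $\partial\bar\partial$-lemma}

Let $Z$ be a compact K\"ahler manifold of dimension $m$. We use two facts from
Hodge theory: holomorphic forms on $Z$ are closed, and a smooth form of type
$(p,q)$ which is $\partial$-exact and $\db$-closed can be written as
$\db\partial w$, with $w$ of type $(p-1,q-1)$ (the $\partial\db$-lemma, see
\cite{DGMS}, \S 5).

\begin{lemma}\label{stokes}
Let $\alpha$ be a holomorphic one-form on $Z$, let
$$
0\longrightarrow\sK^0\stackrel{\kappa}{\longrightarrow}\sK^1
\stackrel{\kappa}{\longrightarrow}\cdots
\stackrel{\kappa}{\longrightarrow}\sK^m\longrightarrow0
$$
be an exact sequence of locally free sheaves, and let $\rho:\sK^p\to\Omega^p_Z$
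be $\sO_Z$-linear maps with $\rho(\kappa(k))=\alpha\wedge\rho(k)$. Let
$\sigma=\rho(\xi)$ for some $\xi\in H^0(Z,\sK^m)$. If $\bar\alpha\wedge\sigma$ is
$\db$-exact, then $\sigma=0$.
\end{lemma}

\begin{proof}
Extend $\kappa$ and $\rho$ to smooth $(0,q)$-forms with values in $\sK^p$ by
$\kappa(k\otimes\beta)=\kappa(k)\otimes\beta$ and
$\rho(k\otimes\beta)=\rho(k)\wedge\beta$. Both commute with $\db$, the second one
up to sign. For $q=0,\ldots,m$ we construct a $(0,q)$-form $\xi_q$ with values in
$\sK^{m-q}$ and a form $\tau_q$ of type $(q,m-q)$ such that
\begin{enumerate}
\item[i)] $\kappa\xi_q=0$ and $\db\xi_q=0$,
\item[ii)] $\alpha\wedge\tau_q$ is $\partial$-exact and $\db$-closed,
\item[iii)] $\int_Z\rho(\xi_q)\wedge\tau_q=\pm\int_Z\sigma\wedge\bar\sigma$.
\end{enumerate}
Start with $\xi_0=\xi$ and $\tau_0=\bar\sigma$. The form $\alpha\wedge\bar\sigma$
is $\partial$-exact by assumption, and $\db$-closed since it has type $(1,m)$.

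Let $q<m$. An exact sequence of vector bundles splits smoothly, so i) gives
$\xi_q=\kappa\eta$ for a $(0,q)$-form $\eta$ with values in $\sK^{m-q-1}$. By ii)
we can write $\alpha\wedge\tau_q=\db\partial w$. Put
$$
\xi_{q+1}=\db\eta\qquad\mbox{and}\qquad\tau_{q+1}=\partial w.
$$
Then i) holds, since $\kappa\db\eta=\db\xi_q=0$, and so does ii), since
$$
\alpha\wedge\tau_{q+1}=-\partial(\alpha\wedge w)\qquad\mbox{and}\qquad
\db(\alpha\wedge\tau_{q+1})=-\alpha\wedge\alpha\wedge\tau_q=0.
$$
Finally, Stokes' theorem for the $(m,m-1)$-form $\rho(\eta)\wedge\tau_{q+1}$ yields
\begin{align*}
\int_Z\rho(\xi_q)\wedge\tau_q=\int_Z\alpha\wedge\rho(\eta)\wedge\tau_q
&=\pm\int_Z\rho(\eta)\wedge\db\tau_{q+1}\\
&=\pm\int_Z\rho(\xi_{q+1})\wedge\tau_{q+1}.
\end{align*}
As $\kappa$ is injective on $\sK^0$, we end with $\xi_m=0$. Hence
$\int_Z\sigma\wedge\bar\sigma=0$, and $\sigma=0$.
\end{proof}

\section{Koszul complexes and cyclic coverings}

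In this section and the next one we assume that $\Delta$ is a normal crossing
divisor, possibly empty. Then
$$
f^*\omega_Y(S)\subset\Omega^1_X(\log\Delta)
$$
is a subbundle. Outside of $\Delta$ this is the smoothness of $f$. Near a point
of $\Delta$, a local parameter $z$ on $Y$ pulls back to a monomial
$\prod x_i^{k_i}$ in suitable analytic coordinates, and $\sum k_i\,dx_i/x_i$ is
part of a basis of $\Omega^1_X(\log\Delta)$.

\begin{proposition}\label{vanishing}
Assume that $g\geq1$. For a point $y\in Y$ put
$$
\sL=\omega_X(\Delta)\otimes f^*\big(\omega_Y(S)^{n+1}\otimes\sO_Y(y)\big)^{-1}.
$$
Then $H^0(X,\sL^\nu)=0$ for all $\nu\geq1$.
\end{proposition}

\begin{proof}
{\it The one-form.} Let $1_y$ be the canonical section of $\sO_Y(y)$. Since
$g\geq1$, it spans $H^0(Y,\sO_Y(y))$, so the map
$H^1(Y,\sO_Y)\to H^1(Y,\sO_Y(y))$ has a one-dimensional kernel. Each class in
$H^1(Y,\sO_Y)$ is represented by the conjugate of a holomorphic form. Hence there
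are a holomorphic one-form $a\neq0$ on $Y$ and a smooth section $b$ of $\sO_Y(y)$
with
\begin{equation}\label{exact}
\bar a\otimes1_y=\db b.
\end{equation}

{\it The complex.} Let $R={\rm div}(a)+S$ be the zero divisor of $a$ as a section
of $\omega_Y(S)$, and define
$$
\sK^p_X=\Omega^p_X(\log\Delta)\otimes f^*\sO_Y(-p\cdot R),\qquad 0\leq p\leq n+1.
$$
We have $\sK^0_X=\sO_X$ and $f^*R\geq\Delta$, so $\sK^p_X\subset\Omega^p_X$ for all
$p$. Locally $a=r\cdot a_0$, where $r$ is an equation of $R$ and $a_0$ generates
$\omega_Y(S)$. For a logarithmic $p$-form $u$ one has
$$
f^*a\wedge(r^p\cdot u)=r^{p+1}\cdot f^*a_0\wedge u.
$$
Thus $(\sK_X^\bullet,f^*a\wedge)$ is a complex, locally isomorphic to the Koszul
complex of the nowhere vanishing section $f^*a_0$ of $\Omega^1_X(\log\Delta)$. So
it is exact in every degree. Its last term is
$\sK_X^{n+1}\simeq\sL\otimes f^*\sO_Y(y)$.

{\it The covering.} Suppose that $\sL^\nu$ has a section $\lambda\neq0$. Let $Z$ be
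a projective desingularization of an irreducible component of the hypersurface
$t^\nu=\lambda$ in the total space of $\sL$. The morphism $\pi:Z\to X$ is
surjective and generically finite, and $t$ is a non-zero section of $\pi^*\sL$.
Put $f_Z=f\circ\pi$ and $\alpha=f_Z^*a$. The complex
$\sK^\bullet=\pi^*(\sK^\bullet_X\otimes\sL^{-1})$ is exact, because
$\sK_X^\bullet$ is locally split. The maps
$$
\rho:\sK^p\stackrel{t}{\longrightarrow}\pi^*\sK^p_X\longrightarrow
\pi^*\Omega^p_X\longrightarrow\Omega^p_Z
$$
carry its differential to $\alpha\wedge$, and they are isomorphisms on a dense
open set. Since $\sK^{n+1}\simeq f_Z^*\sO_Y(y)$, we obtain a holomorphic
$(n+1)$-form $\sigma=\rho(f_Z^*1_y)\neq0$. By (\ref{exact})
$$
\bar\alpha\wedge\sigma=\db\,\rho(f_Z^*b),
$$
and this contradicts \ref{stokes}.
\end{proof}

\section{Slopes of direct image sheaves}

We write $\mu(\sE)=\deg(\sE)/\rank(\sE)$ for a non-zero locally free sheaf $\sE$
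on a curve.

\begin{notations}\label{pullback}
Let $\varphi:Y'\to Y$ be a finite morphism from a non-singular projective curve of
genus $g'$, and let $S'=\varphi^{-1}(S)_\red$ consist of $s'$ points. The fibre
product $X\times_YY'$ is irreducible, since $F$ is connected, and it is smooth
over $Y'-S'$. Choose a desingularization $X'$, changing nothing over $Y'-S'$, with
projections $f':X'\to Y'$ and $\psi:X'\to X$, such that
$\Delta'={f'}^{-1}(S')_\red$ has normal crossings. Logarithmic forms pull back to
logarithmic forms, so
\begin{equation}\label{log}
\psi^*\omega_X(\Delta)\subset\omega_{X'}(\Delta').
\end{equation}
\end{notations}

\begin{proposition}\label{slope}
Let $\nu\geq1$ and let $\sE$ be a non-zero coherent subsheaf of
$f_*(\omega_X(\Delta)^\nu)$.
\begin{enumerate}
\item[a)] If $2g-2+s=0$, then $\deg(\sE)\leq0$.
\item[b)] If $2g-2+s>0$, then
$\mu(\sE)\leq(\nu\cdot(n+1)+\frac12)\cdot(2g-2+s)$.
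\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi$ be as in \ref{pullback}, with $g'\geq1$. By (\ref{log}) there is a
map $\varphi^*\sE\to f'_*(\omega_{X'}(\Delta')^\nu)$. It is injective over the
general point of $Y'$, hence injective. So \ref{vanishing}, applied to $f'$ and to
any $y\in Y'$, shows that
$$
\varphi^*\sE\otimes\big(\omega_{Y'}(S')^{n+1}\otimes\sO_{Y'}(y)\big)^{-\nu}
$$
has no section. Its Euler characteristic is therefore at most zero, and by
Riemann-Roch
\begin{equation}\label{RR}
\deg(\varphi)\cdot\mu(\sE)\leq\nu\cdot\big((n+1)(2g'-2+s')+1\big)+g'-1.
\end{equation}

a) If $Y$ is elliptic and $S=\emptyset$, let $\varphi$ be the multiplication by
$k$ on $Y$. Otherwise we may assume that $Y=\P^1$ and $S=\{0,\infty\}$. Then we fix
an elliptic curve $Y'$ with a rational function $u$ of degree two, and take
$\varphi=u^k$. In both cases $g'=1$ and $s'\leq4$, whereas $\deg(\varphi)$ tends to
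infinity with $k$. So (\ref{RR}) forces $\mu(\sE)\leq0$.

b) There are coverings $\varphi$ of arbitrarily large degree with $g'\geq1$ which
are \'etale over $Y-S$. For $g\geq1$ take \'etale coverings of $Y$. For $g=0$ we
may assume that $0,1,\infty\in S$, and take $\varphi=u^k$ on the Fermat curve
$u^k+v^k=1$, $k\geq3$. The Hurwitz formula gives
$$
2(g'-1)\leq2g'-2+s'=\deg(\varphi)\cdot(2g-2+s).
$$
Now divide (\ref{RR}) by $\deg(\varphi)$ and pass to the limit.
\end{proof}

Part b) will only be used for \ref{main3}.

\section{The proof of \ref{main1}, \ref{main2} and \ref{main3}}

Blowing up $X$ with centers in the fibres which are not normal crossing divisors
affects neither $f_*\omega_{X/Y}^\nu$, nor $\kappa(X)$, nor $\delta$, nor the
family over $Y-S$. So we may continue to assume that $\Delta$ has normal
crossings.

The following result is due to J.~Koll\'ar \cite{Kol} in case a), and to
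Y.~Kawamata \cite{Kaw}, Theorem 1.1, in case b) (see also \cite{Mor}, \S 7).

\begin{theorem}\label{KK}
If $f$ is not birationally isotrivial, and if $F$ satisfies a) or b) in
\ref{main1}, then $\deg(f_*\omega^\nu_{X/Y})>0$ for some $\nu\geq1$.
\end{theorem}

To compare this with \ref{slope} over $\P^1$ we have to deal with multiple
components of the fibres. Semistable reduction would do, but normalization
suffices.

\begin{lemma}\label{reduced}
Let $Y=Y'=\P^1$, $S=\{0,\infty\}$ and $\varphi(w)=w^d$, where $d$ is divisible by
all multiplicities of $f^*S$. Then, with the notations of \ref{pullback},
$f'_*\omega^\nu_{X'/Y'}$ is isomorphic to a subsheaf of
$f'_*(\omega_{X'}(\Delta')^\nu)$.
\end{lemma}

\begin{proof}
Let $\tilde X$ be the normalization of $X\times_YY'$. The finite map
$p:\tilde X\to X$ is \'etale outside of $\Delta$. At a general point of a component
of $f^{-1}(0)$ we can write $f=x_1^k$, with $k$ dividing $d$. Over this point
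$\tilde X$ consists of the smooth branches $x_1=\zeta\cdot w^{d/k}$, $\zeta^k=1$,
with coordinates $w,x_2,\ldots,x_{n+1}$, and
$$
p^*\Big(\frac{dx_1}{x_1}\wedge dx_2\wedge\cdots\wedge dx_{n+1}\Big)
=\frac dk\cdot\frac{dw}{w}\wedge dx_2\wedge\cdots\wedge dx_{n+1}.
$$
The same holds over $\infty$. Hence there is a smooth open set $U\subset\tilde X$,
with complement of codimension at least two, over which $X'\to\tilde X$ is an
isomorphism and on which
$$
p^*\omega_X(\Delta)=\omega_{X'}({f'}^*S')\simeq\omega_{X'/Y'}.
$$
Here we used that $\omega_{Y'}(S')$ is trivial. A local section of
$f'_*\omega^\nu_{X'/Y'}$ thus gives a section of $p^*\omega_X(\Delta)^\nu$ outside
of a set of codimension two. By normality it extends across this set, and by
(\ref{log}) it pulls back to a section of $\omega_{X'}(\Delta')^\nu$.
\end{proof}

\noindent{\it Proof of} \ \ref{main1}.
Suppose that $f$ has fewer singular fibres than claimed. If $Y$ is elliptic, we
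take $S=\emptyset$. Then $\omega_{X/Y}\simeq\omega_X(\Delta)$, and \ref{slope}, a),
gives $\deg(f_*\omega^\nu_{X/Y})\leq0$ for all $\nu$, contrary to \ref{KK}.

If $Y=\P^1$, we may take $S=\{0,\infty\}$. For the family $f'$ in \ref{reduced},
that lemma and \ref{slope}, a), give $\deg(f'_*\omega^\nu_{X'/Y'})\leq0$ for all
$\nu$. But $f'$ has the same geometric generic fibre as $f$, so this again
contradicts \ref{KK}.\qed\\

\noindent{\it Proof of} \ \ref{main2}.
Suppose that $f:X\to\P^1$ is smooth outside of $S=\{0,\infty\}$. The finite part of
its Stein factorization is \'etale over $\C^*$, hence of the form $w\mapsto w^d$.
So we may assume that the fibres are connected. Choose $\nu$ with
$H^0(X,\omega_X^\nu)\neq0$, and so large that $\nu\cdot\Delta\geq f^*(0)$. Then
$\omega_X(\Delta)^\nu\otimes f^*\sO_{\P^1}(-1)$ has a non-zero section. Hence
$f_*(\omega_X(\Delta)^\nu)$ contains $\sO_{\P^1}(1)$, which is excluded by
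\ref{slope}, a).\qed\\

\noindent{\it Proof of} \ \ref{main3}.
By \ref{main1} the number $c=2g-2+s$ is positive, and $n\geq1$ since $f$ is not
birationally isotrivial. Let $T\subset S$ consist of the $\delta$ points whose
fibres are not reduced normal crossing divisors. Then $f^*(S-T)\leq\Delta$, so
$$
f_*\omega^\nu_{X/Y}\otimes\omega_Y(S-T)^\nu\subset f_*(\omega_X(\Delta)^\nu).
$$
The sheaf on the left has slope $\mu(f_*\omega^\nu_{X/Y})+\nu\cdot(c-\delta)$, and
\ref{slope}, b), yields
$$
\mu(f_*\omega^\nu_{X/Y})\leq(n\cdot c+\delta)\cdot\nu+\frac c2
\leq(n\cdot c+\delta)\cdot\nu\cdot2.
$$

It remains to choose $\nu$. By Matsusaka's theorem \cite{Mat}, the polarized
manifolds with a given Hilbert polynomial are fibres of finitely many smooth
projective families over connected bases. In each of these families the plurigenera
are constant \cite{Siu}. So a single $\nu$ satisfies $H^0(F,\omega_F^\nu)\neq0$ for
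all those fibres $F$ with $\kappa(F)\geq0$, in particular for those with $\omega_F$
semi-ample.\qed

\end{document}
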